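\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dimp}{dim_P}
\newcommand{\dimub}{\overline{\dim}_{\mathrm B}\,}
\newcommand{\E}{\mathcal E_{\textup{ah}}}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title[Eventually always hitting points]{Eventually always hitting
points for interval maps: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point is eventually always hitting for a sequence of targets if, for
every large $m$, one of the first $m$ points of its orbit lies in the
$m$-th target. Kirsebom, Kunde and Persson gave conditions under which
these points form a set of zero or full measure for the doubling,
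Manneville--Pomeau and Gau\ss{} maps, and found the packing dimension
of this set for the doubling map. We give short proofs of these
theorems. All statements about measure come from one elementary
two-sided bound for hitting times, with no use of limit laws or
transfer operators. The combinatorial part of the dimension result is
reduced to one observation about the last non-zero digit of a binary
word.
\end{abstract}

\maketitle

\section{Introduction and setup}

Let $T\colon X\to X$ preserve a measure $\mu$. Sets
$B_1,B_2,\ldots\subset X$ with $0<\mu(B_m)\to0$ are called
\emph{shrinking targets}, and they are \emph{nested} if each contains
the next. The classical shrinking target problem asks whether a typical
point satisfies $T^mx\in B_m$ infinitely often, and is answered by
dynamical Borel--Cantelli lemmas, see \cite{CK}. This note concerns the
uniform counterpart of that problem. Denote the \emph{hitting time} of
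a set $B$ by
\[
\tau_B(x)=\inf\{\,k\ge0:T^kx\in B\,\}.
\]

\begin{defn}[Eventually always hitting]
The set of \emph{eventually always hitting points} for the targets
$B_m$ is
\[
\E=\{\,x\in X:\tau_{B_m}(x)<m\text{ for all large }m\,\}.
\]
\end{defn}

The name is due to Kelmer \cite{Kelmer}, who studied the measure of
$\E$ for flows on hyperbolic manifolds. Its Hausdorff dimension had
been found earlier by Bugeaud and Liao \cite{BL} for
$\beta$-transformations and exponentially shrinking targets. The
theorems proved below are those of Kirsebom, Kunde and Persson
\cite{KKP}. There, zero measure is deduced from published limit laws
for hitting times, full measure from multiple decay of correlations,
and the packing dimension from a description of all the long blocks of
zeros in a binary expansion.

Ganotaki and Persson \cite{GP} weakened the condition for full measure
to $\mu(B_m)\ge(\log m)^{1+\varepsilon}/m$ by a variance estimate.
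Kleinbock, Konstantoulas and Richter \cite{KKR} located the threshold
at the scale $(\log\log m)/m$ for special targets. Holland, Kirsebom,
Kunde and Persson \cite{HKKP} obtained exact series criteria for
typical and for periodic centres. Both of these works use blocking
arguments. A direct proof of the limit laws themselves, by generating
functions, was recently given in \cite{KKP2}.

Our purpose is to show that the results of \cite{KKP} need much less.
We do not recover the sharp constants or the series criteria of
\cite{KKR,HKKP}.

\subsection{Main results for specific systems}

The following are Theorems 1--3 of \cite{KKP}, with a few assumptions
dropped. Bounds on $\mu(B_m)$ are only required for large $m$, the
numbers $c,\varepsilon>0$ are arbitrary, and $\dimp$ is the packing
dimension.

\begin{theorem}[The doubling map]\label{thm:doubling}
Let $Tx=2x\bmod1$ on $[0,1]$, let $\mu$ be Lebesgue measure, and let
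the shrinking targets $B_m$ be intervals.
\begin{enumerate}
\item If $\mu(B_m)\le c/m$, then $\mu(\E)=0$.
\item If $\mu(B_m)\ge c(\log m)^2/m$, then $\mu(\E)=1$.
\end{enumerate}
For the targets $B_m=B(0,2^{-sm})=[0,2^{-sm})$ the following holds.
\begin{enumerate}[start=3]
\item If $0<s<1$, then $\dimp\E=1-s$.
\item If $s\ge1$, then $\E$ is countable, and so $\dimp\E=0$.
\end{enumerate}
\end{theorem}

In (b) the proof gives more. The bound $\mu(B_m)\ge24(\log m)/m$ is
enough, and for nested intervals so is $\mu(B_m)\ge72(\log\log m)/m$,
wherever the intervals lie.

\begin{theorem}[The Manneville--Pomeau map]\label{thm:MP}
For $\alpha>0$ define $g\colon[0,1)\to[0,1)$ by
\[
g(x)=\begin{cases}x(1+2^\alpha x^\alpha)&\text{if }x<\frac12,\\
2x-1&\text{if }x\ge\frac12,\end{cases}
\]
and let $\mu_\alpha$ be its absolutely continuous invariant measure,
which is finite exactly when $\alpha<1$. Let the shrinking targets
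$B_m$ be intervals with a common centre $y\ne0$.
\begin{enumerate}
\item If $\alpha<1$ and $\mu_\alpha(B_m)\le c/m$, then
$\mu_\alpha(\E)=0$.
\item If $\alpha<1$ and
$\mu_\alpha(B_m)\ge c(\log m)^{2+\varepsilon}/m$, then
$\mu_\alpha(\complement\E)=0$.
\item If $\alpha=1$ and $\mu_\alpha(B_m)\le c/m$, or if $\alpha>1$ and
$\mu_\alpha(B_m)\le cm^{-1/\alpha-\varepsilon}$, then
$\mu_\alpha(\E)=0$.
\item If $\alpha\ge1$ and
$\mu_\alpha(B_m)\ge cm^{-1/\alpha+\varepsilon}$, then
$\mu_\alpha(\complement\E)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Continued fractions]\label{thm:CF}
Let $a_1(x),a_2(x),\ldots$ be the continued fraction digits of $x$.
For almost every $x\in(0,1)$ with respect to the Gau\ss{} measure,
\begin{enumerate}
\item $\max_{k\le m}a_k(x)<cm$ for infinitely many $m$;
\item $\max_{k\le m}a_k(x)\ge cm/(\log m)^2$ for all large $m$.
\end{enumerate}
\end{theorem}

A sharper form of Theorem~\ref{thm:CF} goes back to Philipp
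\cite{Philipp}.

The idea behind the statements about measure is to consider the chance
that an orbit which has avoided an interval $B$ so far enters it at the
next step. Up to a negligible error, this chance lies between two fixed
multiples of $\mu(B)$. The upper bound leads to zero measure and the
lower bound to full measure. Each takes one inclusion of sets, and
periodic centres need no separate treatment.

The ingredients have predecessors. Identity \eqref{eq:kac} below is the
one behind Kac's theorem \cite{Kac}, and Hirata, Saussol and Vaienti
\cite{HSV} use it to compare hitting and return times step by step. For
cylinders in $\psi$-mixing processes, exponential approximations with a
rate comparable to $\mu(B)$ are due to Galves and Schmitt \cite{GS},
see also Abadi \cite{Abadi}. Our decomposition by the last visit is
akin to the overlap decomposition of Guibas and Odlyzko \cite{GO}. The
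use of a zero--one law, the use of inducing, and the Cantor set in
Section~\ref{sec:dim} follow \cite{KKP}. No result from these papers is
used in the proofs.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the bound for hitting times, and
Section~\ref{sec:conditions} turns it into conditions for zero and full
measure. These are applied to the three maps in
Section~\ref{sec:examples}. Section~\ref{sec:dim}, which can be read on
its own, treats the packing dimension. Of Section~\ref{sec:examples},
only Section~\ref{sec:doubling} is needed for
Theorem~\ref{thm:doubling}.

\section{Preliminaries on hitting times}\label{sec:prelim}

In this section and the next, $X$ is an interval and $\mu$ is a
$T$-invariant Borel probability measure. An \emph{arc} is a subinterval
of $X$ or the complement of one. We assume that there are $K\ge1$ and
positive numbers $p(n)\to0$, with $p(0)\ge1$, such that
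\begin{equation}\label{eq:M}
K^{-1}\bigl(\mu(B)-p(n)\bigr)\mu(A)\le\mu(B\cap T^{-n}A)
\le K\bigl(\mu(B)+p(n)\bigr)\mu(A)
\end{equation}
for all arcs $B$, Borel sets $A$ and $n\ge0$. For the doubling map this
will be immediate, with $K=1$ and $p(n)=2^{-n}$.

Such a system is ergodic. Indeed, if $A$ is invariant, letting
$n\to\infty$ gives $\mu(B\cap A)\ge K^{-1}\mu(B)\mu(A)$ for all
intervals $B$, hence for all Borel sets $B$, and we may take
$B=\complement A$.

\begin{lemma}\label{lem:tail}
Let $B$ be an arc of measure $b>0$. Let $\ell\ge1$ be the least integer
with $p(\ell)\le b/2$, and put $P=\sum_{j<\ell}p(j)$. Then for all
integers $n\ge0$,
\begin{align}
\mu(\tau_B\ge n)&\ge(1-2Kb)^n-\ell b\qquad\text{if }2Kb\le1,
\label{eq:lower}\\
\mu(\tau_B\ge n)&\le\exp\bigl(-nb/(6K^2P)\bigr).\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Put $D_n=\{\tau_B\ge n\}$ and $u_n=\mu(D_n)$, so that $u_n=1$ for
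$n\le0$. For $n\ge0$ let $E_n=B\cap T^{-1}D_n$ be the set of points of
$B$ that avoid $B$ at the times $1,\ldots,n$. Since $T^{-1}D_n$ is the
disjoint union of $D_{n+1}$ and $E_n$,
\begin{equation}\label{eq:kac}
u_n-u_{n+1}=\mu(E_n)\le b.
\end{equation}

Forgetting the times before $\ell$ gives
$E_n\subset B\cap T^{-\ell}D_{n+1-\ell}$. By \eqref{eq:M} and
\eqref{eq:kac},
\[
u_n-u_{n+1}\le2Kb\,u_{n+1-\ell}\le2Kb\,(u_n+\ell b).
\]
Thus $u_{n+1}+\ell b\ge(1-2Kb)(u_n+\ell b)$, which yields
\eqref{eq:lower}.

Next, if $x\in B\cap T^{-\ell}D_n$ and $j$ is the last time before
$\ell$ with $T^jx\in B$, then $T^jx\in E_n$. Hence
$B\cap T^{-\ell}D_n\subset\bigcup_{j<\ell}(B\cap T^{-j}E_n)$. We apply
\eqref{eq:M} to both sides and use that $b<2p(j)$ for $j<\ell$:
\[
\frac b{2K}\,u_n\le K\sum_{j<\ell}\bigl(b+p(j)\bigr)\mu(E_n)
\le3KP\,(u_n-u_{n+1}).
\]
Thus $u_{n+1}\le\bigl(1-b/(6K^2P)\bigr)u_n$, which yields
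\eqref{eq:upper}.
\end{proof}

\section{Necessary and sufficient conditions for $\mu(\E)=1$}
\label{sec:conditions}

Assume that \eqref{eq:M} holds with $\sum p(j)<\infty$, and that the
shrinking targets $B_m$ are arcs. Write $b_m=\mu(B_m)$.

\subsection{A necessary condition}

\begin{prop}\label{prop:zero}
Almost everywhere, $\limsup_m b_m\tau_{B_m}=\infty$. In particular,
$\mu(\E)=0$ if $b_m=O(1/m)$.
\end{prop}

\begin{proof}
Fix $t>0$ and let $A=\{\limsup_m b_m\tau_{B_m}\ge t\}$. Since
$\tau_B\le1+\tau_B\circ T$ and $b_m\to0$, we have $A\subset T^{-1}A$,
so $\mu(A)$ is $0$ or $1$ by ergodicity. The error term in
\eqref{eq:lower} satisfies $\ell b\le\sum_j\min\{b,2p(j)\}$, and so
tends to zero with $b$. By Fatou's lemma,
\[
\mu(A)\ge\limsup_m\mu(\tau_{B_m}\ge t/b_m)\ge e^{-2Kt}>0.
\]
Hence $\mu(A)=1$ for every $t$. If $b_m=O(1/m)$, then
$b_m\tau_{B_m}(x)$ is bounded for large $m$ whenever $x\in\E$, so $\E$
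is null.
\end{proof}

\subsection{A sufficient condition}

\begin{prop}\label{prop:full}
Let $C=12K^2\sum_{j\ge0}p(j)$. Almost everywhere,
$b_m\tau_{B_m}<C\log m$ for all large $m$. In particular, $\mu(\E)=1$
if $b_m\ge C(\log m)/m$ for all large $m$.
\end{prop}

\begin{proof}
By \eqref{eq:upper}, $\mu(b_m\tau_{B_m}\ge C\log m)\le m^{-2}$. Apply
the Borel--Cantelli lemma.
\end{proof}

The next two remarks are not needed for the three theorems.

\begin{remark}\label{rem:loglog}
For nested targets, $b_m\ge3C(\log\log m)/m$ is enough. As in
\cite{Kelmer}, pass to the targets $B_{2^j}$. For these,
Proposition~\ref{prop:full} gives almost everywhere
$\tau_{B_{2^j}}<C(\log j)/b_{2^j}\le2^{j-1}$ for large $j$. Hence
$\tau_{B_m}\le\tau_{B_{2^j}}<m$ when $2^{j-1}<m\le2^j$.
\end{remark}

\begin{remark}
The general sufficient condition \cite[Theorem~4]{KKP} also follows.
Decay of correlations for $L^1$ against $BV$ at a rate $\rho(n)$,
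applied to $1_A$ and $1_B$, gives \eqref{eq:M} with $K=1$, $p(0)=1$ and
$p(n)=3\rho(n)$ for $n\ge1$. Exponential rates are covered by
Proposition~\ref{prop:full}. If $\rho(n)=O(n^{-t})$ with $0<t<1$, then
in Lemma~\ref{lem:tail} we have $\ell=O(b^{-1/t})$ and
$P=O(b^{1-1/t})$. So $\mu(\tau_{B_m}\ge m)\le\exp(-c'mb_m^{1/t})$ with
$c'>0$, and this is summable if $b_m\ge cm^{-a}$ with $a<t$. For any
$t>0$ the condition $a<\min\{t,1\}$ therefore suffices, where
\cite{KKP} requires $a<t/(1+t)$.
\end{remark}

\section{Application to examples}\label{sec:examples}

We write $|I|$ for the length of $I$, and $f\asymp h$ if $f/h$ is
bounded away from zero and infinity.

\subsection{The doubling map}\label{sec:doubling}

The set $T^{-n}A$ has period $2^{-n}$, so it meets each arc of length
$2^{-n}$ in a set of measure $2^{-n}\mu(A)$. An arc $B$ contains
$\lfloor2^n\mu(B)\rfloor$ disjoint arcs of this length, and one more
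suffices to cover it. Hence \eqref{eq:M} holds with $K=1$ and
$p(n)=2^{-n}$. Theorem~\ref{thm:doubling}(a) is now
Proposition~\ref{prop:zero}, and (b) follows from
Proposition~\ref{prop:full}, with $C=24$. \qed

\subsection{The Manneville--Pomeau map}

For the remaining two maps, periodicity is replaced by R\'enyi's
bounded distortion condition \cite{Renyi}.

\begin{lemma}\label{lem:renyi}
Let $T$ preserve a probability measure $\mu$ on $(0,1)$ with density
$\asymp1$. Suppose that for each $n\ge1$, up to a countable set,
$(0,1)$ is a disjoint union of intervals $I$ with $|I|\le2^{1-n}$, each
mapped diffeomorphically onto $(0,1)$ by $T^n$. Suppose also that
$\sup_I|(T^n)'|/\inf_I|(T^n)'|$ is bounded uniformly in $n$ and $I$.
Then \eqref{eq:M} holds with $p(n)=O(2^{-n})$.
\end{lemma}

\begin{proof}
A change of variables gives $\mu(I\cap T^{-n}A)\asymp\mu(I)\mu(A)$,
uniformly in $n$, $I$ and $A$. Sum this over the intervals contained in
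$B$, and over those meeting $B$. The two families differ by at most two
intervals.
\end{proof}

We use the standard fact that the density of $\mu_\alpha$ is $\asymp1$
on $[\delta,1)$ for every $\delta>0$ \cite{Thaler}. We discard the
countably many points whose orbit contains $0$.

\subsubsection*{The induced map}
Let $x_0=1$, $x_1=\frac12$, and for $n\ge1$ let $x_{n+1}$ be the
preimage of $x_n$ in $(0,\frac12)$. Then $x_n$ decreases to $0$ and
$x_{n+1}^{-\alpha}-x_n^{-\alpha}\to\alpha2^\alpha$, so
$x_n\asymp n^{-1/\alpha}$. On $J_n=[x_n,x_{n-1})$ put $\phi=n$ and
$S=g^n$. A point of $J_n$ passes through $J_n,\ldots,J_1$ in turn, $S$
maps $J_n$ increasingly onto $[0,1)$, and $S'\ge2$. The affine
bijection $g\colon J_1\to[0,1)$ conjugates the first return map of
$J_1$ to $S$. It therefore carries the normalised restriction of
$\mu_\alpha$ to an $S$-invariant probability measure $\nu$ with density
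$\asymp1$.

The distortion bound is classical (see \cite{Young}), and we include
the argument. On $[0,\frac12)$ the function $\log g'$ increases from
$0$ to $\log L$, where $L=2+\alpha$, and on $J_1$ it is constant. So
$\log S'$ varies by at most $\log L$ on each $J_k$, whence
$S'\ge(L|J_k|)^{-1}$ there. Two points $x,z\in J_n$ therefore visit
$J_k$, $k\le n$, at a distance at most $L|J_k||Sx-Sz|$ from each other.
Since $0\le(\log g')'\le g''$,
\[
|\log S'(x)-\log S'(z)|\le L\,|Sx-Sz|\sum_{k\ge2}|J_k|\sup_{J_k}g''.
\]
The series converges, because $x_{k-1}\le2x_k$ and, on $(0,\frac12)$,
$g''$ is a multiple of the integrable function $x^{\alpha-1}$. As
$S'\ge2$, summing a geometric series along the orbit bounds the
distortion of all iterates of $S$. By Lemma~\ref{lem:renyi},
Propositions~\ref{prop:zero} and~\ref{prop:full} apply to $(S,\nu)$.

Write $\tau$ and $\sigma$ for hitting times under $g$ and $S$, and let
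$R_n=\sum_{j<n}\phi\circ S^j$. Then $S^jx=g^{R_j(x)}x$, and
$S(g^kx)=S^{j+1}x$ whenever $R_j(x)\le k<R_{j+1}(x)$. Consequently
\begin{equation}\label{eq:induce}
\tau_B\le R_{\sigma_B},\qquad\text{and}\qquad
\sigma_{SB}>n\ \Longrightarrow\ \tau_B\ge R_n.
\end{equation}
Since $y\ne0$, for large $m$ the target $B_m$ is a short interval in a
fixed union $J_n\cup J_{n+1}$. Its image $SB_m$ is then an arc, and
\[
\nu(SB_m)\asymp\nu(B_m)\asymp\mu_\alpha(B_m).
\]

\begin{proof}[Proof of Theorem~\ref{thm:MP}]
All assertions below hold almost everywhere.

In (a) and (c) we have $\nu(SB_m)=O(m^{-\beta})$, with $\beta=1$ or
$\beta>1/\alpha$. Put $n_m=\lceil m^\beta\rceil$. By
Proposition~\ref{prop:zero}, $\sigma_{SB_m}>n_m$ infinitely often, so
by \eqref{eq:induce} it suffices to show that $R_{n_m}\ge m$ for large
$m$. This is trivial if $\beta=1$. Otherwise apply
Proposition~\ref{prop:full} to the intervals $(0,x_m)=\{\phi>m\}$. The
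$S$-orbit enters $(0,x_m)$ at a time $O(m^{1/\alpha}\log m)=o(n_m)$, so
for large $m$ a single term of $R_{n_m}$ exceeds $m$.

In (b) let $q=1$, and in (d) choose $q>0$ with
$1/\alpha-\varepsilon<q<1/\alpha$. In both cases $q\le1$, and $\phi^q$
is integrable because $\nu(\phi>n)\asymp n^{-1/\alpha}$. Birkhoff's
theorem gives $R_n^q\le\sum_{j<n}\phi^q\circ S^j=O(n)$. By
\eqref{eq:induce} and Proposition~\ref{prop:full},
\[
\tau_{B_m}^q=O(\sigma_{B_m})
=O\Bigl(\frac{\log m}{\mu_\alpha(B_m)}\Bigr)=o(m^q).
\]
Hence $\tau_{B_m}<m$ for all large $m$.
\end{proof}

\subsection{The Gau\ss{} map}

The map $Gx=1/x\bmod1$ preserves the Gau\ss{} measure $\mu$, whose
density is $1/((1+x)\log2)$. An inverse branch of $G^n$ has derivative
$\pm(q_n+q_{n-1}x)^{-2}$, where the denominators of the convergents
satisfy $q_{n-1}\le q_n$ and $q_n^2\ge2^{n-1}$. So
Lemma~\ref{lem:renyi} applies, with distortion at most $4$.

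For $t\ge1$ let $B=(0,1/\lceil t\rceil]$, so that $\mu(B)\asymp1/t$. An
irrational $x$ satisfies $\max_{k\le m}a_k(x)\ge t$ exactly when
$\tau_B(x)<m$. Theorem~\ref{thm:CF} follows from
Proposition~\ref{prop:zero} with $t=cm$, and from
Proposition~\ref{prop:full} with $t=cm/(\log m)^2$. \qed

\section{Results on the packing dimension}\label{sec:dim}

Let $T$ be the doubling map and $B_m=[0,2^{-sm})$. We use Tricot's
formula \cite{Tricot}, see also \cite[Chapter~3]{Falconer}:
\begin{equation}\label{eq:tricot}
\dimp F=\inf\Bigl\{\,\sup_i\dimub F_i:F=\bigcup_{i=1}^\infty F_i\,
\Bigr\},
\end{equation}
where $\dimub$ is the upper box dimension. We ignore the point $1$, and
write $x=0.x_1x_2\ldots$ for the binary expansion with infinitely many
zeros.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}(c) and (d)]
The set $\E$ is the union of the sets
$A_n=\{\,x:\tau_{B_m}(x)<m\text{ for all }m\ge n\,\}$. If $x\in A_n$
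and $m\ge n$, then a block of $\lfloor sm\rfloor$ zeros starts at one
of the positions $1,\ldots,m$. This block cannot run past a digit $1$,
so
\begin{equation}\label{eq:block}
x_m=1\ \Longrightarrow\ x_1\ldots x_{m-1}\text{ contains }
\lfloor sm\rfloor\text{ consecutive zeros.}
\end{equation}
If $s\ge1$ there is no room for such a block. Then $x_m=0$ for all
$m\ge n$, so $A_n$ is finite. This proves (d).

Let $0<s<1$. We count the words $x_1\ldots x_N$ with $x\in A_n$
according to the position $m$ of their last $1$. At most $2^n$ words
have $m<n$ or contain no $1$. For each $m\ge n$, \eqref{eq:block}
leaves at most $m$ choices for the place of the block and $2^{(1-s)m}$
choices for the other digits. So $A_n$ meets at most
$2^n+N^22^{(1-s)N}$ dyadic intervals of length $2^{-N}$. Hence
$\dimub A_n\le1-s$, and \eqref{eq:tricot} gives $\dimp\E\le1-s$.

For the reverse inequality, let $F$ be the compact set of those $x$ in
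which, for every $j\ge1$, the $\lfloor s(j+1)!\rfloor+1$ digits after
position $j!$ are zero. If $x\in F$ and $j!<m\le(j+1)!$, then
$T^{j!}x\in B_m$. Thus $F\subset\E$.

Of the first $N=(j+1)!$ digits, $(1-s-o(1))N$ are unrestricted, and
this remains true if finitely many digits are fixed. Every non-empty
relatively open subset of $F$ therefore has upper box dimension at
least $1-s$. If $F=\bigcup F_i$, then by Baire's theorem the closure of
some $F_i$ contains such a subset. Taking the closure does not change
$\dimub$, so \eqref{eq:tricot} gives $\dimp\E\ge\dimp F\ge1-s$.
\end{proof}

\end{document}
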